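\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Cb}{\overline{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{A Complete Classification of the Tail Limits of\\ Multivariate Archimedean Copulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Charpentier and Segers computed the tail limits of Archimedean copulas under several sufficient conditions on the generator. We determine exactly when such limits exist and what they can be, for every generator, in every dimension, and for any number $k$ of extreme coordinates. The conditional copula given that $k$ coordinates are large converges if and only if the $k$-dimensional radial distribution belongs to a minimum domain of attraction or is slowly varying at its lower endpoint. The possible limits form an explicit list. In the lower tail, only Clayton copulas can arise. Necessary and sufficient conditions for the existence of a tail order function follow for both tails. No smoothness is assumed, and asymptotic independence of every order is included.

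\medskip\noindent\emph{Key words:} Archimedean copula, asymptotic independence, domain of attraction, radial distribution, regular variation, tail order, threshold copula
\end{abstract}

\section{Introduction}

Let $U=(U_1,\ldots,U_d)$, $d\geq2$, have as its distribution function the Archimedean copula
\[
 C(u_1,\ldots,u_d)=\psi\bigl(\phi(u_1)+\cdots+\phi(u_d)\bigr).
\]
Here the generator $\phi:[0,1]\to[0,\infty]$ is continuous, convex and strictly decreasing, $\phi(1)=0$, and $\psi$ is its generalized inverse. This formula defines a copula precisely when $\psi$ is $d$-monotone \cite{MN}, and nothing more will be assumed. Write $C_k$ for the $k$-variate margin of $C$ and $\Cb_k$ for the survival copula of $C_k$.

We study the tails of $C$ in two ways. The first involves no choice of normalization. For $1\leq k\leq d$, the \emph{lower threshold copula} is the copula of $U$ given $U_1,\ldots,U_k\leq s$. The \emph{upper threshold copula} is the copula of $\one-U$ given $U_1,\ldots,U_k\geq1-s$. In both cases $s$ decreases to the point where the conditioning event loses its probability. If increasing transformations of the coordinates give the conditional law a limit with continuous margins, then the threshold copulas converge.

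The second way goes back to Ledford and Tawn \cite{LT}; see also \cite{HJ11,Siburg}. For $k\geq2$, a $k$-variate copula $Q$, here $C_k$ or $\Cb_k$, has \emph{tail order function} $b$ if $Q(s\one)>0$ for $s>0$ and
\begin{equation}\label{E:b}
 \lim_{s\downarrow0}\frac{Q(sx)}{Q(s\one)}=b(x)>0,\qquad x\in(0,1]^k .
\end{equation}
Then $s\mapsto Q(s\one)$ is regularly varying at zero with an index $\rho\in[1,\infty)$, the \emph{tail order}. The function $b$ is monotone and homogeneous of degree $\rho$, hence continuous on $(0,1]^k$.

Charpentier and Segers \cite{CS09} divided each tail into three classes and computed limits of both kinds. They assume regular variation of the generator throughout, and further smoothness or second-order conditions for most of the results on asymptotic independence. For the lower threshold copula, convergence to a Clayton copula is due to Juri and W\"uthrich \cite{JW02}, and the generators attracted by a Clayton copula were characterized in \cite{CS07}. Larsson and Ne\v{s}lehov\'a \cite{LN} extended such results by means of the radial distribution. Sufficient conditions for the convergence of threshold copulas outside the Archimedean lower tail are in \cite{CJ,JW03} and, for one conditioning variable, in \cite{DIJ}. Upper tail orders absent from \cite{CS09} were found by Hua and Joe \cite{HJ11,HJ13} and Hua \cite{Hua15,Hua16}, under regular variation of a frailty or of the radial distribution. Further sufficient conditions for the lower tail are given by Li \cite{Li}.

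These results leave open whether other limits exist and which generators have a limit at all. We answer both questions. The main result is Theorem~\ref{T:upper}, on the upper tail. Many of the sufficiency statements below are known from the papers just cited, and short proofs are included for completeness. The contribution lies in the converses, where only the existence of a limit is assumed. To our knowledge these are new.

Section~\ref{S:overview} summarizes the classification. The theorems on the lower and upper tails are stated in Sections~\ref{S:lower} and~\ref{S:upper}, and proved in Sections~\ref{S:lowerproofs} and~\ref{S:upperproofs}. Standard facts on regular variation are collected in Appendix~\ref{S:RV}.

For a vector $x$, we write $\Sigma x$, $\max x$ and $\min x$ for the sum, maximum and minimum of its coordinates. The Clayton copula $\Cl_\theta$ has generator $(u^{-\theta}-1)/\theta$, and is a $d$-copula if and only if $\theta\geq-1/(d-1)$ \cite{MN}. By convention, $\Cl_0=\Pi$ is the independence copula and $\Cl_\infty=M$ the comonotone copula. Derivatives of $\psi$ are taken from the right and those of $\phi$ from the left.

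\section{Overview and examples}\label{S:overview}

Put $X_i=\phi(U_i)$, so that $X$ has survival function $\psi(\Sigma x)$. By \cite{MN}, for $1\leq k\leq d$,
\begin{equation}\label{E:rep}
 (X_1,\ldots,X_k)=R_k\,(D_1,\ldots,D_k),
\end{equation}
where $D$ is uniform on the unit simplex of $\RR^k$ and independent of $R_k>0$. Let $m_j=(-1)^j\psi^{(j)}$ for $j<d$. The \emph{radial distribution function} is
\[
 F_k(r)=\Pr[R_k\leq r]=1-\sum_{j=0}^{k-1}\frac{r^j}{j!}\,m_j(r).
\]
Every law on $(0,\infty)$ occurs as $F_d$. For $k<d$, the function $m_k$ is nonincreasing and $F_k$ has density $r^{k-1}m_k(r)/(k-1)!$.

Let $f$ be a nondecreasing function that vanishes to the left of $r_0$ and is positive to the right of $r_0$. We say that $f$ has \emph{type} $\alpha\in[0,\infty)$ if $f(r_0+\,\cdot\,)$ is regularly varying at zero with index $\alpha$. It has \emph{type} $\infty$ if, for some positive function $a$,
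\[
 \lim_{r\downarrow r_0}f(r+xa(r))/f(r)=e^x,\qquad x\in\RR .
\]
For distribution functions, the types $\alpha\in(0,\infty]$ make up the minimum domains of attraction with a finite endpoint \cite[Section~1.2]{dHF}. Type $0$ includes the case of an atom at $r_0$.

The upper threshold copulas converge if and only if $F_k$ has a type. From now on $r_0$ is the lower endpoint of $F_k$. Table~\ref{T} lists all possibilities. There, $P_{k,\alpha}$ is the copula of the probability density proportional to
\[
 (x_1+\cdots+x_d)^{\alpha-d},\qquad x\in(0,1]^k\times(0,\infty)^{d-k}.
\]

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\hline\hline
\emph{case}&\emph{condition on $F_k$}&\emph{limit copula}&\emph{tail order of $\Cb_k$}\\ \hline
(i)&$r_0=0$, $\alpha=0$&$M$&$1$\\
(ii)&$r_0=0$, $0<\alpha<\infty$; $\alpha<k$ if $k<d$&$P_{k,\alpha}$&$\max(\alpha,1)$\\
(iii)&$k=d$; $r_0>0$ or $\alpha=\infty$&$\Cl_{-1/(\alpha+d-1)}$&none\\
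(iv)&$\alpha=k<d$, $m_k(0+)=\infty$&$u_1\cdots u_k\min_{j>k}u_j$&$k$\\
(v)&$\alpha=k<d$, $m_k(0+)<\infty$&depends on $m_k$&$k$\\
&no type&no limit&no tail order function\\
\hline\hline
\end{tabular}
\caption{The upper tail with $k$ large coordinates, when $F_k$ has type $\alpha$. The last column refers to $k\geq2$.}\label{T}
\end{table}

Often one computation settles all $k$. By Lemma~\ref{L:indices}, if $F_d$ is regularly varying at zero with index $\alpha$, then $F_k$ has type $\min(\alpha,k)$. In case (iii), $F_k$ has type $k$ for all $k<d$.

For example, the Gumbel copula with parameter $\theta>1$ has $\alpha=1/\theta$. A gamma radial law with shape $\alpha$ gives case (ii) for $k=d$, and the same law shifted to the right gives case (iii). The law $F_d(r)=e^{-1/r}$ has type $\infty$. Finally, let $F_d(r)=r^d(1+\frac12\sin\log r)$ near zero. Then the threshold copulas converge for every $k<d$ but not for $k=d$.

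\section{Lower tail}\label{S:lower}

\subsection{Threshold copulas}

\begin{thm}\label{T:lower}
Let $1\leq k\leq d$. The lower threshold copulas converge if and only if one of the following holds:
\begin{itemize}
\item[(i)] $-\phi'$ is regularly varying at zero with a finite index $-\theta-1$;
\item[(ii)] $\phi$ is regularly varying at zero with index $-\infty$.
\end{itemize}
The limit is $\Cl_\theta$ in case (i) and $M$ in case (ii).
\end{thm}

The addition to \cite{CS07,JW02,LN} is that the form of the limit is not presupposed.

\subsection{Tail order functions}

Put $\omega=-\psi/\psi'$, so that $\omega(\phi(s))=-s\phi'(s)$.

\begin{thm}\label{T:lowerb}
Let $2\leq k\leq d$. The copula $C_k$ has a tail order function $b$ if and only if $\phi(0)=\infty$ and one of the following holds:
\begin{itemize}
\item[(i)] $\phi$ is regularly varying at zero with index $-\theta\in[-\infty,0)$. Then $b(x)=(k^{-1}\sum_ix_i^{-\theta})^{-1/\theta}$, read as $\min x$ if $\theta=\infty$.
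\item[(ii)] $-\phi'$ is regularly varying at zero with index $-1$, and $\omega(t)/\omega(kt)\to\gamma\in(0,\infty)$ as $t\to\infty$. Then $b(x)=\prod_ix_i^\gamma$.
\end{itemize}
\end{thm}

Theorem~3.3 of \cite{CS09} requires $\omega$ to be regularly varying, which is strictly stronger than the condition on $\omega$ in (ii). For instance, let $d=2$ and $1/\omega(t)=2+\sin\{2\pi\log_2\max(t,t_0)\}$. For large $t_0$, the function $\psi(t)=\exp(-\int_0^t1/\omega)$ is convex and (ii) holds with $\gamma=1$.

\section{Upper tail}\label{S:upper}

\subsection{Threshold copulas}

With $t=\phi(1-s)$, the upper threshold copula is the copula $K_{k,t}$ of $X$ given $X_1,\ldots,X_k\leq t$. It is defined for $t>r_0/k$.

\begin{thm}\label{T:upper}
Let $1\leq k\leq d$. The copulas $K_{k,t}$ converge as $t\downarrow r_0/k$ if and only if $F_k$ has a type $\alpha\in[0,\infty]$. In that event exactly one of the cases (i)--(v) of Table~\ref{T} occurs. In cases (i)--(iv), the limit is the one in the table.

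In case (v), put $J=1-m_k/m_k(0+)$ and let $V$ be uniform on $[0,1]^k$. If $k\leq d-2$, the limit is the copula of $(V,Y)$, where $Y$ is independent of $V$ and has survival function $1-J(\Sigma y)$ on $[0,\infty)^{d-k}$. If $k=d-1$, the limit is the distribution function of
\begin{equation}\label{E:jumps}
 \bigl(V,\;J(T)-\{J(T)-J(T-)\}\,S(\Sigma V)\bigr),
\end{equation}
where $T\sim J$ is independent of $V$ and $S$ is the distribution function of $\Sigma V$.
\end{thm}

If $m_{d-1}$ is continuous, then \eqref{E:jumps} has distribution function $\Pi$. In the terminology of \cite{CS09}, asymptotic dependence is the range $r_0=0$, $\alpha<1$. The joint limits under near asymptotic dependence belong to $\alpha=1$. Thus the two limit copulas left unidentified after Corollaries~4.2 and~4.7 of \cite{CS09} are members of the one family $P_{k,\alpha}$. Case (v) contains their near independence, and their Theorem~4.5 is case (iv) with $k=1$.

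\subsection{Tail order functions}

For $\alpha>0$ and $y\in(0,\infty)^k$, let
\[
 B_{k,\alpha}(y)=\E\Bigl[\min_{i\leq k}(y_i/D_i)^\alpha\Bigr]
 =\alpha\,(k-1)!\int_0^{y_1}\!\!\cdots\!\int_0^{y_k}(\Sigma x)^{\alpha-k}\,\rmd x .
\]
The equality follows from the substitution $x=rD$.

\begin{thm}\label{T:upperb}
Let $2\leq k\leq d$. The copula $\Cb_k$ has a tail order function if and only if $r_0=0$ and $F_k$ is regularly varying at zero with an index $\alpha\in[0,\infty)$. If $\alpha=0$, then $\Cb_k(sx)\sim s\min x$. If $\alpha>0$, then, with $\theta=1/\min(\alpha,1)$,
\[
 \Cb_k(sx)\sim F_k(\phi(1-s))\,B_{k,\alpha}(x_1^\theta,\ldots,x_k^\theta),\qquad s\downarrow0 .
\]
The tail order is $\max(\alpha,1)$.
\end{thm}

For the sufficiency part, compare \cite{HJ11,HJ13,Hua15,Hua16}. Note that $\phi'(1)<0$ does not force near independence. If $F_d(r)=r/(\log r)^2$ near zero, then $\phi'(1)<0$ while the tail order is $1$.

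For tail orders above $1$, the diagonal alone usually decides the matter. This is a consequence of the inverse theorem for products in \cite{JMRS}.

\begin{cor}\label{C:diag}
Let $2\leq k\leq d$ and $1<\rho<\infty$, and suppose that
\begin{equation}\label{E:Mellin}
 \E\bigl[(\max\nolimits_{i\leq k}D_i)^{-\rho-\mathrm{i}y}\bigr]\neq0,\qquad y\in\RR.
\end{equation}
If $s\mapsto\Cb_k(s\one)$ is regularly varying at zero with index $\rho$, then so is $F_k$, and Theorems~\ref{T:upper} and~\ref{T:upperb} apply with $\alpha=\rho$. Condition \eqref{E:Mellin} always holds for $k=2$, and for $k\geq3$ it holds for all but countably many $\rho$. When it fails, so does the implication, for some $k$-variate Archimedean copula.
\end{cor}

\section{Lower tail: Proofs}\label{S:lowerproofs}

Pointwise convergence of copulas is uniform. We often use the following consequence. Suppose $W_n\to W$ in law in $[-\infty,\infty]^d$ and $K_n$ is a copula of $W_n$. Then every limit point of $(K_n)$ is a copula of $W$. In particular, $(K_n)$ converges if the margins of $W$ have no atoms.

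\subsection{Two lemmas for both tails}\label{SS:both}

Let $Z=-X$ (the lower case) or $Z=X$ (the upper case). Put
\begin{gather*}
 G(t)=\Pr[\max Z\leq t],\qquad t_*=\inf\{t:G(t)>0\},\qquad q(s)=\min\{t:G(t)\geq s\},\\
 \chi(x,t)=\Pr[Z_1\leq x<\max Z\leq t].
\end{gather*}
The function $G$ is continuous, so $G(q(s))=s$. In the lower case $q(s)=-\phi(s)/d$. In this subsection we assume that the copula of $Z$ given $\max Z\leq t$ converges to some $K$ as $t\downarrow t_*$, and we write $\delta(u)=K(u\one)$.

By \eqref{E:rep}, the law of $Z$ is \emph{shift invariant} in the following sense. Adding a constant to one coordinate and subtracting it from another does not change the probability of a set, provided the set and its image both lie in the orthant that carries $Z$.

\begin{lem}\label{L:fixed}
Suppose $\delta(u)=u$ for some $u\in(0,1)$. In the lower case, $\phi$ is regularly varying at zero with index $-\infty$. In the upper case, $t_*=0$ and $G$ is slowly varying at zero.
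\end{lem}

\begin{proof}
Choose $x_t$ with $\Pr[Z_1\leq x_t\mid\max Z\leq t]=u$. Then $G(x_t)/G(t)\to u$ and $\chi(x_t,t)=o(G(t))$. Fix $\eps>0$, let $x\downarrow t_*$, and take $t=q((1+\eps)G(x)/u)$. Eventually $x<x_t$, so
\[
 \chi(x,q(G(x)/u))\leq\chi(x,t)\leq G(x_t)-G(x)+\chi(x_t,t)=(\eps+o(1))\,G(x).
\]
Also, $\chi(x,z)\leq\chi(x,y)+\chi(y,z)$ for $x\leq y\leq z$. Therefore
\begin{equation}\label{E:cut}
 \chi(x,q(\Lambda G(x)))=o(G(x)),\qquad x\downarrow t_*,\quad\text{for every }\Lambda>1 .
\end{equation}

Let $x<y$, with $2y-x<0$ in the lower case and $y\leq2x$ in the upper case. If $x<\max Z\leq y$, then $\min Z\leq x$ or $Z\in(x,y]^d$. Shift this cube by $y-x$, downwards in the first coordinate and upwards in the second. This gives
\begin{equation}\label{E:shift}
 G(y)-G(x)\leq(d+1)\,\chi(x,2y-x).
\end{equation}

Fix $\lambda>1$ and put $t_j=q(\lambda^{-j})$ and $\Delta_j=t_j-t_{j+1}>0$. Starting from $x_0=t_{j+1}$, let $x_{i+1}$ be $(x_i+t_{j-1})/2$ in the lower case and $\min\{2x_i,(x_i+t_{j-1})/2\}$ in the upper case. By \eqref{E:cut} and \eqref{E:shift}, $G(x_n)-G(x_0)=o(\lambda^{-j})$ for each fixed $n\geq1$. Hence $x_n<t_j$ for all large $j$.

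In the lower case this reads $2^{-n}(\Delta_{j-1}+\Delta_j)>\Delta_{j-1}$. Thus $\Delta_j/\Delta_{j-1}\to\infty$, and so $t_{j+1}/t_j\to\infty$. Since $\lambda>1$ is arbitrary and $\phi$ is monotone, $\phi$ has index $-\infty$.

In the upper case, $x_n\geq\min\{2^nt_{j+1},(t_{j+1}+t_{j-1})/2\}$. For large $j$, the inequality $\Delta_j\leq\Delta_{j-1}$ therefore implies $t_j>2^nt_{j+1}$, which in turn implies $\Delta_{j+1}\leq t_{j+1}\leq\Delta_j$. Since $\sum_j\Delta_j<\infty$, we have $\Delta_j\leq\Delta_{j-1}$ infinitely often. By induction, $t_j>2^nt_{j+1}$ for all large $j$. Thus $t_*=0$ and $G(2t)\leq\lambda^2G(t)$ for small $t$.
\end{proof}

The alternative to the hypothesis of Lemma~\ref{L:fixed} is
\begin{equation}\label{E:nofixed}
 \delta(u)<u,\qquad 0<u<1 .
\end{equation}
In the upper case, call a sequence $s_n\to0$ \emph{free} if $X/q(s_n)\to\one$ in probability, conditionally on $\max X\leq q(s_n)$. In the lower case, call every sequence $s_n\to0$ free. Put $a(s)=q(s)-q(s/2)$.

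\begin{lem}\label{L:free}
Assume \eqref{E:nofixed}. If a free sequence exists, then $K=\Cl_\theta$ for a finite $\theta$. Along every free sequence, for $0<x\leq1$,
\begin{equation}\label{E:free}
 \frac{q(s_n)-q(xs_n)}{a(s_n)}\to\frac{x^{-\theta}-1}{2^\theta-1},\qquad
 \frac{a(xs_n)}{a(s_n)}\to x^{-\theta},
\end{equation}
where the first limit is $-\log_2x$ if $\theta=0$.
\end{lem}

\begin{proof}
Let $Y_n$ have the law of $\{q(s_n)\one-Z\}/a(s_n)$ given $\max Z\leq q(s_n)$. In the lower case, $Y_n$ is uniform on a simplex, given $\Sigma Y_n$. In the upper case the same holds on the event $a(s_n)\Sigma Y_n\leq q(s_n)$, whose probability tends to one. So every limit point of $Y_n$ in law has the form $RD$, with $R\in[0,\infty]$ independent of $D$, and $K$ is a copula of $-RD$.

An atom of $R$ at $0$ or $\infty$ with mass in $(0,1)$ would contradict \eqref{E:nofixed}. Mass one at either point is excluded because $\Pr[\min Y_n\geq1]=1/2$. Hence $0<R<\infty$, and $K$ is Archimedean by \cite{MN}. Its generator $\phi_K$ is unique once normalized by $\phi_K(1/2)=1$, and then $\Pr[\min RD\geq\phi_K(x)]=x$. Convergence of quantiles shows that the first ratio in \eqref{E:free} tends to $\phi_K(x)$.

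For $0<y\leq1$ the sequence $ys_n$ is also free. Therefore
\[
 \phi_K(xy)=\phi_K(y)+A(y)\phi_K(x),\qquad A(y)=\lim_n\frac{a(ys_n)}{a(s_n)}=\phi_K(y/2)-\phi_K(y)>0.
\]
By symmetry in $x$ and $y$, we have $A=1+\kappa\phi_K$ for a constant $\kappa$. If $\kappa=0$, then $\phi_K=-\log_2$. Otherwise $A$ is multiplicative and continuous, so $A(y)=y^{-\theta}$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:lower}}

Let $t=\phi(s)$. Given $X_1,\ldots,X_k\geq t$, the vector $(X_1-t,\ldots,X_k-t,X_{k+1},\ldots,X_d)$ has survival function $\psi(kt+\Sigma y)/\psi(kt)$. The threshold copula is therefore Archimedean with generator $\phi_\sigma(x)=\phi(\sigma x)-\phi(\sigma)$, where $\sigma=\psi(kt)\downarrow0$. In particular we may take $k=d$.

Under (i), $\phi_\sigma(x)/\{-\sigma\phi'(\sigma)\}\to\int_x^1v^{-\theta-1}\rmd v$, so the limit is $\Cl_\theta$. Under (ii), $\phi_\sigma(x')/\phi_\sigma(x)\to\infty$ for $x'<x<1$. The diagonal then tends to the identity and the limit is $M$.

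Conversely, suppose there is a limit. Either Lemma~\ref{L:fixed} gives (ii), or Lemma~\ref{L:free} shows that the convex functions $\phi_\sigma/\phi_\sigma(1/2)$ converge to a Clayton generator. In the latter case their derivatives converge on $(0,1)$. So $\phi'(\sigma x)/\phi'(\sigma y)\to(x/y)^{-\theta-1}$ for $x,y\in(0,1)$, which is (i). \qed

\subsection{Proof of Theorem~\ref{T:lowerb}}

Assume \eqref{E:b}. Positivity of $C_k(s\one)$ gives $\phi(0)=\infty$. We first show that $b(0+,1,\ldots,1)=0$. Otherwise there is $c\in(0,1)$ with $b(c^{k+1},1,\ldots,1)>c^\rho=b(c\one)$. For small $s$ this means
\[
 \phi(c^{k+1}s)-\phi(s)<k\{\phi(cs)-\phi(s)\}.
\]
With $\Delta_j=\phi(c^{j+1})-\phi(c^j)$, we get $\Delta_j+\cdots+\Delta_{j+k}<k\Delta_j$ for $j\geq j_0$. Summing over $j_0\leq j\leq n$ yields
\[
 \sum_{j=j_0+k}^n\Delta_j\leq k\sum_{j=j_0}^{j_0+k-1}\Delta_j,
\]
which contradicts $\phi(0)=\infty$.

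So $b$ is a distribution function with continuous margins, and the threshold copulas of $C_k$ converge. Theorem~\ref{T:lower} applies, with $\theta\geq0$ because $\phi(0)=\infty$. By Karamata's theorem, either condition (i) of the present theorem holds or $-\phi'$ has index $-1$. Under (i), the stated limit holds by \cite[Theorem~3.1]{CS09}.

It remains to decide when \eqref{E:b} holds if $\phi(0)=\infty$ and $-\phi'$ has index $-1$. With $t=\phi(s)$, we have $\{\phi(sx)-\phi(s)\}/\omega(t)\to-\log x$. By inversion and monotonicity, $\psi(t+y\omega(t))/\psi(t)\to e^{-y}$ uniformly in $y\geq0$. Hence
\[
 \frac{C_k(sx)}{C_k(s\one)}=\exp\Bigl\{\Bigl(\sum_i\log x_i+o(1)\Bigr)\frac{\omega(t)}{\omega(kt)}\Bigr\}+o(1).
\]
Thus (ii) is sufficient, and \eqref{E:b} forces $\omega(t)/\omega(kt)\to\rho/k$. \qed

\section{Upper tail: Proofs}\label{S:upperproofs}

We keep the notation $G$, $q$, $a$, $\chi$ of Subsection~\ref{SS:both}, with $Z=X$. Then $t_*=r_0/d$, where $r_0$ is the endpoint of $F_d$, and
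\begin{equation}\label{E:FG}
 F_d(t)\leq G(t)=\E[F_d(t/\max D)]\leq F_d(dt).
\end{equation}
For a measure $m$ on the line, let $m(\Sigma x)\,\rmd x$ denote the measure on $\RR^d$ under which $(x_1,\ldots,x_{d-1},\Sigma x)$ is distributed as the product of Lebesgue measure and $m$. By \eqref{E:rep}, the law of $X$ is the restriction of such a measure to $(0,\infty)^d$, with $m(\rmd r)=(d-1)!\,r^{1-d}F_d(\rmd r)$.

\subsection{Proof of Theorem~\ref{T:upper}: sufficiency}

The following lemma will serve in both directions.

\begin{lem}\label{L:corner}
Suppose that $r_0>0$, or that $r_0=0$ and $F_d(cr)/F_d(r)\to0$ as $r\downarrow0$ for all $c\in(0,1)$. Put $N(r)=\int(r-v)_+^{d-1}v^{1-d}F_d(\rmd v)$. As $t\downarrow t_*$, the law of $t\one-X$ given $\max X\leq t$ is within $o(1)$, in total variation, of the law with survival function $N(dt-\Sigma y)/N(dt)$. Moreover, $F_d$ has type $\alpha$ if and only if $G$ has type $\alpha+d-1$.
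\end{lem}

\begin{proof}
Let $\mu(r)=m((0,r])$. Then $\mu(r)\sim(d-1)!\,r^{1-d}F_d(r)$ as $r\downarrow r_0$. This is clear if $r_0>0$. If $r_0=0$, the interval $(0,cr]$ contributes negligibly for each $c<1$, because $F_d(c^jr)\leq\eps^jF_d(r)$ for all $j$ once $r$ is small.

The measure $m(\Sigma x)\,\rmd x$ on $\RR^d$ gives mass $N(\Sigma z)$ to $\{x\leq z\}$. On the part of $\{x\leq t\one\}$ outside $(0,\infty)^d$ we have $\Sigma x\leq(d-1)t$. This part has mass $O(t^{d-1}\mu((d-1)t))$, while $N(dt)$ is at least a constant times $t^{d-1}\mu((d-\frac12)t)$. So its mass is $o(N(dt))$ if $r_0=0$, and it is eventually zero if $r_0>0$. This proves the first claim, and also $G(t)\sim N(dt)$. Since $N$ is the $(d-1)$-fold primitive of $\mu$, the second claim follows from Lemma~\ref{L:types}.
\end{proof}

Let $F_k$ have type $\alpha$. If $k<d$, then $F_k(r)/r^k$ is nonincreasing, so $r_0=0$ and $\alpha\leq k$. Hence cases (i)--(v) are exhaustive.

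In case (iii), Lemma~\ref{L:corner} applies and $N$ has type $p=\alpha+d-1$. After rescaling, the conditional survival function of $t\one-X$ tends to $(1-\Sigma y)_+^p$, or to $e^{-\Sigma y}$ if $p=\infty$. The limit copula is $\Cl_{-1/p}$.

In the other cases, dominated convergence gives, with $B_{k,0}=1$,
\begin{equation}\label{E:Breiman}
 \Pr[X_i\leq tx_i,\ i\leq k]=\E\Bigl[F_k\bigl(t\min_{i\leq k}x_i/D_i\bigr)\Bigr]\sim F_k(t)\,B_{k,\alpha}(x).
\end{equation}
This proves (ii) for $k=d$. If $\alpha=0$ and $k=d$, the conditional law of $D$ has density at most $F_d(dt)/F_d(t)\to1$ with respect to the uniform law. So $\min X/\max X$ stays away from zero in probability. Since $G$ is slowly varying, each $G(X_i)/G(t)$ differs by $o(1)$ in probability from the uniform variable $G(\max X)/G(t)$. The limit is $M$.

Now let $k<d$. For $x\in(0,1]^k$ and $y=(y_j)_{j>k}$,
\begin{equation}\label{E:partial}
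 \Pr[X_i\leq tx_i,\ i\leq k;\ X_j>y_j,\ j>k]=t^k\int_{[0,x]}m_k(t\Sigma v+\Sigma y)\,\rmd v .
\end{equation}
The function $r\mapsto F_k(r^{1/k})$ is concave. The monotone density theorem \cite[Section~1.7.3]{BGT} thus gives $t^km_k(t)/F_k(t)\to\alpha\,(k-1)!$. If $\alpha=0$, then \eqref{E:partial} shows that $\max X\leq t$ with conditional probability tending to one, and we are back at $k=d$. If $\alpha>0$, then $m_k$ is regularly varying with index $\alpha-k$. For $\alpha<k$, replace $y$ by $ty$ in \eqref{E:partial}. The conditional probability converges to a multiple of $\int_{[0,x]}(\Sigma v+\Sigma y)^{\alpha-k}\rmd v$, and differentiation gives (ii).

In case (iv), $m_k$ is slowly varying and unbounded. For $w_j\in(0,1)$, put
\[
 y_j(t)=\inf\{y:m_k(y)\leq w_jm_k(t)\}.
\]
Then $y_j(t)\to0$, $m_k(y_j(t))/m_k(t)\to w_j$ and $y_j(t)/t\to\infty$. The conditional probability of the event in \eqref{E:partial} therefore tends to $x_1\cdots x_k\min_jw_j$, which proves (iv).

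In case (v) with $k\leq d-2$, the function $m_k$ is continuous and \eqref{E:partial} gives the result directly. If $k=d-1$, then $(X_1,\ldots,X_k,R_d)$ has law $1\{r>\Sigma x\}\,\rmd x\,m(\rmd r)$, where $m((r,\infty))=m_k(r)$. So the conditional law of $(X_1/t,\ldots,X_k/t,R_d)$ tends in total variation to that of $(V,T)$. It thus suffices to consider the copula of $(V,T-t\Sigma V)$. Let $(V',T')$ be an independent copy of $(V,T)$. The probability transform of the last coordinate is
\[
 \Pr[T'-t\Sigma V'\leq T-t\Sigma V\mid V,T].
\]
It converges to $\Pr[T'<T\mid T]+\Pr[T'=T,\ \Sigma V'\geq\Sigma V\mid V,T]$, which is the last coordinate of \eqref{E:jumps}. \qed

\subsection{Proof of Theorem~\ref{T:upper}: necessity for $k\geq2$}

By passing to a margin we may assume $k=d$. Suppose $K_{d,t}\to K$. If $\delta$ has a fixed point in $(0,1)$, then $F_d$ has type $0$ by Lemma~\ref{L:fixed} and \eqref{E:FG}. So assume \eqref{E:nofixed}. We study the limit points of the rescaled conditional laws. One nondegenerate limit point will determine $K$, and $K$ will in turn determine all the others.

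\step{Step 1: Limit points.} For $0<x\leq y\leq t$,
\begin{equation}\label{E:edge}
 \Pr[X_1\leq x,\ y<\max X\leq t]\leq2d\,(x/y)\,G(t).
\end{equation}
Indeed, on $\{X_1\leq x,\ X_j>y,\ \max X\leq t\}$, transfer the amount $nx$ from coordinate $j$ to coordinate $1$, for $0\leq n<\lfloor y/x\rfloor$. The images are disjoint subsets of $(0,t]^d$ of equal probability.

It follows that there is a constant $A$ with
\begin{equation}\label{E:doubling}
 q(2s)\leq A\,q(s)\quad\text{for all small }s .
\end{equation}
To see this, suppose $q(2s_n)/q(s_n)\to\infty$. By the pigeonhole principle, $[q(s_n),q(2s_n)]$ contains an interval $[x_n,y_n]$ with $y_n/x_n\to\infty$ and $G(y_n)-G(x_n)=o(s_n)$. By \eqref{E:edge}, $\chi(x_n,q(4s_n))=o(s_n)$. Every limit point of $G(x_n)/(4s_n)\in[\frac14,\frac12]$ is then a fixed point of $\delta$, contrary to \eqref{E:nofixed}.

Let $\nu_t$ be the law of $X/t$ given $\max X\leq t$, and let $\cL$ be the set of weak limit points of $\nu_t$ as $t\downarrow t_*$. Since $t\mapsto\nu_t$ is continuous, $\cL$ is compact and connected. For $0\leq r\leq d$, let $\sigma_r$ be the uniform law on $\{x\in[0,1]^d:\Sigma x=r\}$. It depends continuously on $r$. The laws $\sigma_0$ and $\sigma_d$ are point masses, and all others have continuous margins. Each $\nu_t$ is a mixture of the $\sigma_r$, and hence so is each $\nu\in\cL$.

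Since $K$ is a copula of $\nu$, condition \eqref{E:nofixed} forces the weights of $\sigma_0$ and $\sigma_d$ to be $0$ or $1$. By \eqref{E:doubling}, $G(t/A^2)\leq G(t)/2$ for $t$ near $t_*$, so $\sigma_0\notin\cL$. Thus every $\nu\in\cL^\circ:=\cL\setminus\{\sigma_d\}$ has continuous margins and copula $K$. It is the restriction to $[0,1]^d$ of $m_\nu(\Sigma x)\,\rmd x$, for a Radon measure $m_\nu$ on $(0,d)$.

Put $G_\nu(c)=\nu([0,c]^d)$. If $G_\nu(c)>0$, let $T_c\nu$ be $\nu$ conditioned on $[0,c]^d$ and rescaled to $[0,1]^d$. Since $T_c\nu_t=\nu_{ct}$, the set $\cL^\circ$ is stable under these truncations.

Conversely, each $\nu\in\cL^\circ$ is of the form $T_c\nu'$ with $\nu'\in\cL^\circ$ and $G_{\nu'}(c)=1/2$. Indeed, if $\nu_{t_n}\to\nu$, put $t_n'=q(2G(t_n))\in(t_n,At_n]$. Pass to a subsequence along which $t_n/t_n'\to c$ and $\nu_{t_n'}\to\nu'$. Then $\nu'$ dominates one half of a rescaled copy of $\nu$. So $\nu'\neq\sigma_d$, and the claim follows.

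\step{Step 2: The case $\cL=\{\sigma_d\}$.} Here every sequence is free, and \eqref{E:free} holds as a limit in $s\downarrow0$. Since $\sum_ja(2^{-j})<\infty$, we have $\theta\leq0$. Also $\theta\geq-1/(d-1)$, because $K=\Cl_\theta$. Relation \eqref{E:free} extends at once to all $x>0$. It is the quantile form of the statement that $-\max X$ is in the maximum domain of attraction with index $\theta$. So $G$ has type $1/|\theta|\in[d-1,\infty]$ \cite[Theorems~1.1.6 and~1.2.1]{dHF}.

If $r_0=0$, then $G(ct)/G(t)\to0$ for all $c<1$. For $c<c'<1$, \eqref{E:FG} gives
\[
 \Pr[\max D\leq1/(dc')]\;F_d(dct)\leq G(ct/c')=o(G(t))=o(F_d(dt)).
\]
So Lemma~\ref{L:corner} applies whatever the value of $r_0$, and $F_d$ has a type.

If $r_0>0$, then $\cL=\{\sigma_d\}$, because $\min X\geq r_0-(d-1)t$ on $\{\max X\leq t\}$. From now on we assume $\cL^\circ\neq\varnothing$, so that $r_0=0$.

\step{Step 3: The limit points have no gaps.} We first claim:
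\begin{equation}\label{E:theta}
 \text{if }\sigma_d\in\cL,\text{ then }K=\Cl_\theta\text{ with }\theta\geq0 .
\end{equation}
If $\nu_{t_n}\to\sigma_d$, then $G(t_n)$ is a free sequence, so $K=\Cl_\theta$ by Lemma~\ref{L:free}. Put $\zeta(s)=a(s)/q(s)$. A sequence $s_n$ is free if and only if $\zeta(s_n)\to0$, because $\sigma_d$ is the only element of $\cL$ that charges $\{\max x=1\}$. Suppose $\theta<0$ and fix $\beta\in(2^\theta,1)$. By \eqref{E:free}, there is $\eps\in(0,1)$ such that $\zeta(s/2)\leq\beta\zeta(s)$ whenever $s\leq\eps$ and $\zeta(s)\leq\eps$. Starting from one such $s$, we find that
\[
 q(2^{-j}s)=q(s)\prod_{i<j}\{1-\zeta(2^{-i}s)\}
\]
has a positive limit. This contradicts $r_0=0$ and proves \eqref{E:theta}.

Let $\nu\in\cL^\circ$, and let $c_0<1$ be the largest zero of $G_\nu$. Suppose $c_0>0$. Then $T_c\nu\to\sigma_d$ as $c\downarrow c_0$, so $\delta>0$ on $(0,1)$ by \eqref{E:theta}. On the other hand, $dc_0$ is the lower endpoint of the support of $m_\nu$. Hence $u=\nu(x_1\leq c_0)>0$, while $\delta(u)=G_\nu(c_0)=0$. So $c_0=0$.

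Next, $G_\nu$ is constant on $[x,y]\subset(0,1]$, $x<y$, if and only if $m_\nu((x,dy))=0$. Suppose this happens. After replacing $\nu$ by the measure $\nu'$ of Step~1, we may assume that $y<1$ and that $G_\nu(c)>G_\nu(y)$ for $c>y$. Take $c>y$ with $dy-(d-1)c>x$. Then $\nu$-almost every point of $[0,c]^d$ lies in $[0,x]^d$ or in $(x,c]^d$. Since $T_c\nu$ has copula $K$, this contradicts \eqref{E:nofixed}. So $G_\nu$ is a homeomorphism of $[0,1]$.

For $0<c\leq1$, the restriction of $\nu$ to $[0,c]^d$ has marginal density
\[
 x\mapsto\int W(r-x)\,m_\nu(\rmd r),\qquad 0<x<c,
\]
where $W$ is the $(d-1)$-fold convolution power of $1_{(0,c)}$. This density is locally bounded and lower semicontinuous. It is positive, since $m_\nu((x,x+(d-1)c))>0$ by the previous paragraph. Hence it is also locally bounded away from zero.

\step{Step 4: Identification of $K$.} Fix $\nu\in\cL^\circ$ and put $Q=G_\nu^{-1}$. The measure $\nu$ and its normalized restriction to $[0,c]^d$ have the same copula and strictly increasing margins. So an increasing homeomorphism $g_c:[0,1]\to[0,c]$, applied to each coordinate, maps the first measure to the second. Evaluating on cubes gives
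\[
 g_c(y)=Q\bigl(G_\nu(c)\,G_\nu(y)\bigr)\leq y .
\]

For an interval $I=(v,w]$ with $0<v<w<1$, let $W_I$ be the $(d-1)$-fold convolution power of $1_I$. It is bounded and left-continuous. By dominated convergence, as $y\downarrow0$,
\[
 \frac1y\,\nu\bigl((0,y]\times I^{d-1}\bigr)=\frac1y\int_0^y\!\!\int W_I(r-x)\,m_\nu(\rmd r)\,\rmd x\;\to\;\beta(I):=\int W_I\,\rmd m_\nu<\infty .
\]
Choose $I$ with $\beta(I)>0$. We have
\[
 \nu\bigl((0,g_c(y)]\times g_c(I)^{d-1}\bigr)=G_\nu(c)\,\nu\bigl((0,y]\times I^{d-1}\bigr).
\]
Since $g_c(y)\leq y$, it follows that $\beta(g_c(I))>0$ and that $g_c(y)/y$ has a limit in $(0,1]$. This holds for each $c$. So $Q$ is regularly varying at zero with an index $\gamma\in[0,\infty)$.

Now let $c\downarrow0$. Then $g_c(y)/c\to G_\nu(y)^\gamma$ for $y>0$. Hence $T_c\nu$ converges to the image $\nu^*$ of $\nu$ under this map, and $\nu^*\in\cL$.

Write $\pi_\alpha$ for the law on $[0,1]^d$ with density proportional to $(\Sigma x)^{\alpha-d}$. Suppose $\gamma>0$ and put $\alpha=1/\gamma$. Then $\nu^*\in\cL^\circ$, $G_{\nu^*}(c)=c^\alpha$, and $T_c\nu^*=\nu^*$ for all $c$. So $\nu^*(\Sigma x\leq r)$ is proportional to $r^\alpha$ for $r\leq1$, and $\nu^*=T_{1/d}\nu^*=\pi_\alpha$. Thus $K=P_{d,\alpha}$.

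If $\gamma=0$, then $\nu^*=\sigma_d$, and $K=\Cl_\theta$ with $\theta\geq0$ by \eqref{E:theta}. A vector with law $\nu(\,\cdot\mid\Sigma x\leq1)$ has the form \eqref{E:rep}, and its rescaled conditional laws at levels $c\leq1/d$ are the $T_c\nu$. Step~2 applied to this vector gives $\theta\leq0$. So $K=\Pi=P_{d,d}$.

In either case, $K=P_{d,\alpha}$ for some $\alpha\in(0,\infty)$, which we now fix.

\step{Step 5: Identification of the limit points.} Let $\nu\in\cL^\circ$ be arbitrary. An increasing homeomorphism $g$ of $[0,1]$, applied to each coordinate, maps $\nu$ to $\pi_\alpha$. By the end of Step~3, $g$ is locally bi-Lipschitz on $(0,1)$. So $m_\nu$ has a density, denoted by the same symbol, and almost everywhere
\begin{equation}\label{E:density}
 \log m_\nu(\Sigma x)=\text{const}+(\alpha-d)\log\sum_ig(x_i)+\sum_i\log g'(x_i).
\end{equation}
All terms are locally bounded. Integrate over $x_2,\ldots,x_d$ against a smooth probability density with compact support in $(0,1)^{d-1}$. The left side becomes a smooth function of $x_1$, and the second term on the right becomes a smooth function of $g(x_1)$. Thus $g'(x_1)$ equals, almost everywhere, a smooth function of $(x_1,g(x_1))$. So $g$ is smooth, and $m_\nu$ has a smooth version.

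Differentiating \eqref{E:density} in $x_1$ and $x_2$ gives
\begin{equation}\label{E:curv}
 (\log m_\nu)''(\Sigma x)=(d-\alpha)\,\frac{g'(x_1)\,g'(x_2)}{\{\sum_ig(x_i)\}^2}.
\end{equation}
Suppose $\alpha\neq d$. If $d\geq3$, exchanging $x_2$ and $x_3$ shows that $g'$ is constant. If $d=2$, divide \eqref{E:curv} by $m_\nu(x_1+x_2)$ and use \eqref{E:density}. This shows that $\{g(x_1)+g(x_2)\}^{-\alpha}$ is a function of $x_1+x_2$, so again $g'$ is constant. Hence $\nu=\pi_\alpha$.

If $\alpha=d$, then \eqref{E:curv} shows that $\nu$ is one of the laws $\eta_\lambda$, $\lambda\in\RR$, with density proportional to $e^{\lambda\Sigma x}$ on $[0,1]^d$.

\step{Step 6: Convergence.} If $\alpha\neq d$, then $\pi_\alpha\in\cL\subset\{\pi_\alpha,\sigma_d\}$. Since $\cL$ is connected, $\nu_t\to\pi_\alpha$.

If $\alpha=d$, define $\lambda(t)$ by requiring that $\nu_t$ and $\eta_{\lambda(t)}$ have the same marginal mean. That mean is a homeomorphism from $\lambda\in\RR$ onto $(0,1)$. If $t_n\to0$ and $\lambda(t_n)\to\lambda\in\RR$, then $\nu_{t_n}\to\eta_\lambda$ by Step~5. Since $T_c\eta_\lambda=\eta_{c\lambda}$, it follows that $\lambda(ct_n)\to c\lambda$ uniformly in $c\in[\frac12,1]$. So for each $\eps>0$ and all small $t$,
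\[
 |\lambda(t)|\leq\eps\quad\Longrightarrow\quad|\lambda(t/2)|\leq\eps\ \text{ and }\sup_{1/2\leq c\leq1}|\lambda(ct)|\leq2\eps .
\]
The premise holds for arbitrarily small $t$, because $\cL^\circ$ is nonempty and stable under truncation. By induction $\lambda(t)\to0$, that is, $\nu_t\to\eta_0=\pi_d$.

In both cases, for $0<r\leq1$,
\[
 F_d(rt)/G(t)=\nu_t(\Sigma x\leq r)\to\pi_\alpha(\Sigma x\leq1)\,r^\alpha .
\]
So $F_d$ has type $\alpha$. \qed

\subsection{Proof of Theorem~\ref{T:upper}: necessity for $k=1$}

We may assume $d=2$. Suppose $K_{1,t}\to K$ and put $\Phi_u(v)=1-K(u,1-v)/u$. The function $F=F_1=1-\psi$ is concave, and
\[
 \Pr[X_1\leq x,\ X_2>y]=F(x+y)-F(y).
\]
For a function $H$, write $p_H(t,y)=\{H(t+y)-H(y)\}/H(t)$. For $x\leq t$, the definition of $K_{1,t}$ gives
\begin{equation}\label{E:flow0}
 p_F(x,y)=\Phi_{F(x)/F(t)}(p_F(t,y))+o(1),\qquad t\downarrow0,
\end{equation}
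uniformly in $y$, as long as $F(x)/F(t)$ stays away from zero. For $v\in(0,1)$, choose $y$ with $p_F(t,y)=v$. By concavity, $F(x+y)-F(y)\geq(x/t)\,vF(t)$. Therefore
\begin{equation}\label{E:concave}
 u\,\Phi_u(v)\geq v\,\limsup_{s\downarrow0}\frac{F^{-1}(us)}{F^{-1}(s)},\qquad 0<u\leq1 .
\end{equation}

Let $\cH$ be the set of limit points of $F(t\,\cdot\,)/F(t)$ as $t\downarrow0$, under locally uniform convergence on $(0,\infty)$. By concavity this family of functions is relatively compact. The set $\cH$ is closed, consists of positive nondecreasing concave functions, and is stable under $H\mapsto H(c\,\cdot\,)/H(c)$. By \eqref{E:flow0}, every $H\in\cH$ satisfies
\begin{equation}\label{E:flow}
 p_H(x,y)=\Phi_{H(x)/H(t)}(p_H(t,y)),\qquad 0<x\leq t,\quad y>0 .
\end{equation}
By \eqref{E:concave}, for $0<u<1$,
\begin{equation}\label{E:atom}
 \Phi_u(1-u)=0\quad\Longrightarrow\quad H(0+)\geq u\ \text{ for all }H\in\cH .
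\end{equation}
If $F$ is slowly varying, it has type $0$. Assume that it is not.

\step{Step 1: Every $H\in\cH$ is a homeomorphism of $(0,\infty)$.} Suppose $0<H(0+)<1$. Choose $t$ with $H(0+)<H(t)<1$, and put $u=H(0+)/H(t)$. Letting $x\downarrow0$ and then $y\downarrow0$ in \eqref{E:flow} gives $\Phi_u(1-u)=0$. As $u>H(0+)$, this contradicts \eqref{E:atom}. So $H(0+)\in\{0,1\}$. The value $1$ means that $H$ is constant. Since $F$ is not slowly varying, $H(0+)=0$ for at least one $H\in\cH$.

Suppose some element of $\cH$ is bounded. Then there are $x_n\to0$ with $F(2x_n)/F(x_n)\to1$. Choose $t_n$ with $F(t_n)=2F(x_n)$. The events $\{X_1\leq x_n<X_2\}$ and $\{X_2\leq x_n<X_1\}$ both have probability $F(2x_n)-F(x_n)=o(F(t_n))$. Hence $K(\frac12,\frac12)=\frac12$, that is, $\Phi_{1/2}(\frac12)=0$. This again contradicts \eqref{E:atom}. So every $H\in\cH$ is unbounded and has $H(0+)=0$. Being concave, it is strictly increasing.

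Consequently $0<p_H\leq1$ and $p_H(t,0+)=1$. Moreover, $p_H(t,y)=1$ only if $H$ is linear on $(0,t+y]$.

\step{Step 2: The case where $\cH$ contains the identity.} Here \eqref{E:concave} gives $\Phi_u(v)\geq v$. For any $H\in\cH$, \eqref{E:flow} yields
\[
 p_H(x,y)\geq p_H(t,y)\geq1-H(y)/H(t)\to1,\qquad t\to\infty.
\]
So $H$ is the identity, and $F$ has type $1$.

\step{Step 3: The remaining case.} Now no element of $\cH$ is linear. Fix $H\in\cH$ and put $Q=H^{-1}$. For each $t>0$, the range of $p_H(t,\cdot\,)$ contains an interval $(1-\eps,1)$. So there are $y,y'>0$ with $p_H(t,y)=p_H(1,y')=v$, say. By \eqref{E:flow}, as $u\downarrow0$,
\[
 uH(t)\,\Phi_u(v)\sim Q(uH(t))\,H'(y+),\qquad u\,\Phi_u(v)\sim Q(u)\,H'(y'+).
\]
Thus $Q(uH(t))/Q(u)$ has a limit in $(0,\infty)$ for each $t$. The convex function $Q$ is therefore regularly varying at zero with an index $1/\alpha\in[1,\infty)$. By rescaling, $x^\alpha\in\cH$, and so $\alpha<1$.

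The function $P(z)=(1+z)^\alpha-z^\alpha$ is a decreasing bijection from $[0,\infty)$ onto $(0,1]$. Applying \eqref{E:flow} to $x^\alpha$ shows that $\Phi_u(P(z))=P(zu^{-1/\alpha})$.

Let $H\in\cH$ be arbitrary and put $g=H^{1/\alpha}$. By \eqref{E:flow}, the quantity $w(y)=g(t)P^{-1}(p_H(t,y))$ does not depend on $t$. The function $w$ is continuous and positive, $w(0+)=0$, and
\begin{equation}\label{E:w}
 H(t+y)-H(y)=\{g(t)+w(y)\}^\alpha-w(y)^\alpha .
\end{equation}
Letting $t\downarrow0$ shows that $g(t)/t\to c\in(0,\infty)$ and $H'(y+)=c\alpha\,w(y)^{\alpha-1}$. In particular $H$ is continuously differentiable. Differentiating \eqref{E:w} in $t$ gives
\[
 w(t+y)=h(t)\{g(t)+w(y)\},\qquad h=(g'/c)^{1/(\alpha-1)}.
\]
Letting $y\downarrow0$ gives $w=hg$, so $w(t+y)=w(t)+h(t)w(y)$. By symmetry, $h=1+\kappa w$ for a constant $\kappa$. Hence $h(t+y)=h(t)h(y)$, and $h(t)=e^{\lambda t}$.

If $\lambda\neq0$, then $g=w/h=(1-e^{-\lambda t})/\kappa$. Together with $g'(t)=ce^{\lambda(\alpha-1)t}$, this gives $\lambda\alpha=0$, a contradiction. So $\lambda=0$, $g$ is linear, and $H(x)=x^\alpha$. Thus $\cH=\{x^\alpha\}$ and $F$ has type $\alpha$. \qed

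\subsection{Proof of Theorem~\ref{T:upperb}}

We may take $k=d$. Assume \eqref{E:b} for $\Cb_k$. Then $r_0=0$. For $0<\eps<\eta<1$, convexity gives $\phi(1-\eps s)/\phi(1-\eta s)\leq\eps/\eta$. Inequality \eqref{E:edge}, whose proof used only shift invariance, yields
\[
 b(\eps,1,\ldots,1)\leq\eta^\rho+2k\eps/\eta .
\]
Hence $b(0+,1,\ldots,1)=0$, and $b$ is a distribution function with continuous margins. So the threshold copulas converge, and $F_k$ has a type by Theorem~\ref{T:upper}. This type is finite. Otherwise, for $x<1/k$ and $t=\phi(1-s)$, convexity, \eqref{E:FG} and Lemma~\ref{L:types} would give
\[
 \frac{\Cb_k(sx\one)}{\Cb_k(s\one)}\leq\frac{G(xt)}{G(t)}\leq\frac{F_k(kxt)}{F_k(t)}\to0 .
\]

Conversely, let $F_k$ be regularly varying at zero with index $\alpha$. By Lemma~\ref{L:indices}, $F_1$ has index $\min(\alpha,1)$. If $\alpha>0$, its inverse $s\mapsto\phi(1-s)$ has index $\theta$. The expansion then follows from \eqref{E:Breiman}, which holds locally uniformly in $x$ by monotonicity. If $\alpha=0$, then $G\sim F_k\sim F_1$, so $\Cb_k(s\one)\sim s$. It remains to note that $\Cb_k((s\min x)\one)\leq\Cb_k(sx)\leq s\min x$. \qed

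\subsection{Proof of Corollary~\ref{C:diag}}

Take $k=d$, so that $G(t)=\Cb_k(F_1(t)\one)$. Since $D_1$ has density at most $k-1$,
\[
 F_1(r)\leq(k-1)\,r\,I(r),\qquad I(r)=\int_r^\infty v^{-2}F_k(v)\,\rmd v .
\]
If $I$ is bounded, then $F_1(r)/r$ has a positive finite limit at zero, by concavity. In that case the diagonal of $\Cb_k$ is regularly varying with index $\rho$ if and only if $G$ is.

We check that each of these two properties makes $I$ bounded. For the second this is clear from $F_k\leq G$. Under the first, $F_k\leq G\leq F_1^{\rho'}$ near zero, for $1<\rho'<\rho$. Then $-rI'(r)=F_k(r)/r=o(I(r))$, so $I$ is slowly varying. Hence $F_k(r)=O(r^{1+\eps})$ for some $\eps>0$, and $I$ is bounded. So the two properties are equivalent.

Now $1/\max X=(1/R_k)(1/\max D)$. Theorem~4.2 of \cite{JMRS} states the following for a positive variable $Y$ with a finite moment of order above $\rho$. The condition $\E[Y^{\rho+\mathrm{i}y}]\neq0$ for all real $y$ is necessary and sufficient for this implication to hold for every independent positive $Z$: if $YZ$ has a regularly varying tail of index $-\rho$, then so has $Z$. Taking $Y=1/\max D\in[1,k]$ proves both the implication and its sharpness.

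The function $z\mapsto\E[Y^z]$ is entire and not identically zero, so it has countably many zeros. For $k=2$ it equals $(2^z-2)/(z-1)$, which has no zero with real part above $1$. \qed

\appendix
\section{Regular variation of primitives}\label{S:RV}

Both lemmas are essentially known. For the second, compare \cite{HJ13,LN}.

\begin{lem}\label{L:types}
Let $f$ be as in Section~\ref{S:overview}, and put $f_1(r)=\int_{r_0}^rf$. For $\alpha\in[0,\infty]$, the function $f$ has type $\alpha$ if and only if $f_1$ has type $\alpha+1$. If $f$ has type $\infty$, its auxiliary function satisfies $a(r)=o(r-r_0)$, and $f(r_0+cx)/f(r_0+x)\to0$ as $x\downarrow0$ for $0<c<1$.
\end{lem}

\begin{proof}
For finite $\alpha$, use Karamata's theorem and the monotone density theorem \cite[Sections~1.5.6 and~1.7.3]{BGT}. Let $f$ have type $\infty$. By the standard description of the Gumbel domain \cite[Section~1.1]{Resnick},
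\[
 a\sim f_1/f,\qquad a(r)=o(r-r_0),\qquad a(r+xa(r))\sim a(r).
\]
So $f_1\sim af$ has type $\infty$, and the last assertion follows by monotonicity. Conversely, if the convex functions $x\mapsto f_1(r+xa(r))/f_1(r)$ converge to $e^x$, then so do their one-sided derivatives. Hence $f$ has type $\infty$.
\end{proof}

\begin{lem}\label{L:indices}
Let $2\leq k\leq d$. If $F_k$ is regularly varying at zero with index $\alpha$, then $F_{k-1}$ is regularly varying with index $\min(\alpha,k-1)$, and $F_{k-1}\sim F_k$ if $\alpha=0$. If $F_k(r)=O(r^k)$, then $F_{k-1}$ has index $k-1$.
\end{lem}

\begin{proof}
The ratio $R_{k-1}/R_k$ is independent of $R_k$ and has distribution function $v^{k-1}$ on $[0,1]$. Therefore
\[
 F_{k-1}(r)=(k-1)\,r^{k-1}\int_r^\infty v^{-k}F_k(v)\,\rmd v .
\]
If $\alpha<k-1$, Karamata's theorem gives $F_{k-1}/F_k\to(k-1)/(k-1-\alpha)$. In the other cases the integral is slowly varying \cite[Section~1.5.6]{BGT}.
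\end{proof}

\end{document}
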